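\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Psf}{\s{P}}
\newcommand{\rt}{\s{RT}}
\newcommand{\wkl}{\s{WKL}}
\newcommand{\coh}{\s{COH}}
\newcommand{\sads}{\s{SADS}}
\newcommand{\sts}{\s{STS}}
\newcommand{\emo}{\s{EM}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

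\title[No degree-theoretic characterization]{Ramsey's theorem for pairs\\ has no degree-theoretic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principle is \emph{degree-theoretic} if it has the form $\forall X\exists Y R(X,Y)$, where $R$ is Borel and remains true when $X$ is replaced by a set it computes. Every problem having a universal instance relative to each oracle is equivalent on $\omega$-models to such a principle. We prove that Ramsey's theorem for pairs ($\rt^2_2$) is not equivalent to any countable collection of degree-theoretic principles. The same holds for every consequence of $\rt^2_2+\wkl$ which implies the stable ascending descending sequence principle, the stable thin set theorem for pairs, or a non-trivial Ramsey-like theorem for pairs, such as the Erd\H{o}s--Moser theorem. Thus no equivalent reformulation of these statements admits universal instances. We also prove that cohesiveness for $\Delta^0_2$ sequences has no universal instance, which answers a question of Patey, although this statement is equivalent to a degree-theoretic principle.
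\end{abstract}

\section{Introduction}

Reverse mathematics compares theorems by the sets whose existence they imply; see~\cite{simpson} for background. Many theorems can be read as \emph{problems} $\forall X(\Phi(X)\to\exists Y\Psi(X,Y))$, with $\Phi$ and $\Psi$ arithmetical. The sets $X$ satisfying $\Phi$ are the \emph{instances}, and the sets $Y$ satisfying $\Psi(X,Y)$ are the \emph{solutions} to $X$. A problem is best understood when its many instances can be replaced by a single one.

\begin{definition}
We write $Y\gg_\Psf X$ if $Y$ computes a solution to every $X$-computable instance of $\Psf$. An $X$-computable instance is \emph{universal relative to $X$} if $X\oplus Y\gg_\Psf X$ for each of its solutions $Y$. It is \emph{universal} if this holds with $X=\emptyset$. We say that $\Psf$ \emph{admits universal instances} if it has one relative to every set.
\end{definition}

If $\Psf$ admits universal instances, then it has the same $\omega$-models as the statement $\forall X\exists Y(Y\gg_\Psf X)$. This statement has the following form.

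\begin{definition}\label{def:dt}
A \emph{degree-theoretic principle} is a statement $\forall X\exists Y R(X,Y)$, where $R\subseteq 2^\omega\times2^\omega$ is Borel and
\[
R(X,Y)\ \wedge\ X_0\leq_T X\ \longrightarrow\ R(X_0,Y).
\]
\end{definition}

The relations ``$Y$ computes $X'$'', ``$Y$ has PA degree over $X$'' and ``$Y$ is cohesive for the $X$-computable sets'' are of this kind. They characterize arithmetical comprehension, weak K\"onig's lemma ($\wkl$) and cohesiveness ($\coh$) on $\omega$-models~\cite{simpson,js}. So are randomness, genericity and hyperimmunity relative to $X$. So is computing a diagonally non-computable function relative to $X'$, which characterizes the rainbow Ramsey theorem for pairs by a theorem of Miller (see~\cite{bounding}). The definition does not cover statements which still quantify over instances, such as the escape property of~\cite{hss}.

No such description has been found for Ramsey's theorem for pairs. Mileti~\cite{mileti} proved that $\rt^2_2$ and its stable version have no universal instance. Hirschfeldt and Shore~\cite{hs} did so for the stable ascending descending sequence principle. Patey~\cite{bounding} extended these results to a wide range of statements and asked about the Erd\H{o}s--Moser theorem, a case later settled negatively by Liu and Patey~\cite{liupatey}.

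Each of these results concerns one application of one formulation of a theorem, and none rules out a degree-theoretic characterization. Indeed $\rt^3_2$ has no universal instance~\cite{bounding}, and yet its $\omega$-models are just the Turing ideals closed under the jump. One may therefore ask whether $\rt^2_2$ also fails to have a universal instance only because of the way it is stated.

We prove that this is not so. Any countable collection of degree-theoretic consequences of $\rt^2_2+\wkl$ has an $\omega$-model in which every non-trivial Ramsey-like theorem for pairs fails, and another in which the stable ascending descending sequence principle fails. Consequently none of the Erd\H{o}s--Moser, thin set, free set, chain antichain, ascending descending sequence and Ramsey theorems for pairs, stable or not, is equivalent to a problem admitting universal instances.

The proof sets two facts against each other. Given infinitely many sufficiently independent colorings, finitely many applications of $\rt^2_2$ need not help to solve all of them. A degree-theoretic principle, on the other hand, treats all the sets below an oracle at once. If it helps to solve one coloring, then it helps to solve all the independent copies of that coloring. The first fact rests on the Ne\v{s}et\v{r}il--R\"odl theorem. The copies needed for the second are obtained by set-theoretic forcing, which is then eliminated by absoluteness.

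Finally, we answer Question~2.5 of~\cite{bounding} by showing that cohesiveness for $\Delta^0_2$ sequences has no universal instance. This statement behaves like $\rt^3_2$ in that it is nevertheless equivalent to a degree-theoretic principle.

\subsection{Notations}

\emph{Models}. An $\omega$-model is identified with its Turing ideal. All implications and equivalences between statements are meant on $\omega$-models.

\emph{Sets and colorings}. We write $E<F$ if every element of $E$ is below every element of $F$, and $E>m$ if every element of $E$ is above $m$. For a coloring $g$ of pairs, the notation $g(x,y)$ presupposes $x<y$. The coloring is \emph{stable} if $g_\infty(x)=\lim_y g(x,y)$ exists for every $x$.

\emph{Finite oracles}. If $F$ is finite, then $W_e^{X\oplus F}$ and $\Phi_e^F$ take into account only the computations of length at most $\max F$ which do not query $F$ beyond $\max F$. Thus $W_e^{X\oplus F}$ is a finite set which $X$ can compute uniformly. For infinite $G$, the set $W_e^{X\oplus G}$ is the increasing union of the $W_e^{X\oplus F}$ over the finite initial segments $F$ of $G$.

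\emph{Mathias forcing}. A condition is a pair $(F,Y)$ with $F$ finite, $Y$ infinite and $F<Y$. It stands for the infinite sets $G$ with $F\subseteq G\subseteq F\cup Y$. An extension moves finitely many elements from the \emph{reservoir} $Y$ to $F$ and shrinks $Y$.

\section{Degree-theoretic consequences of Ramsey's theorem for pairs}

Many weakenings of $\rt^2_2$ ask for an infinite set on which some finite configuration does not occur. They were put in a common framework by Patey~\cite{ramseylike}, and studied for pairs by Mimouni and Patey~\cite{mimouni}.

\begin{definition}[Ramsey-like theorems]
A \emph{pattern} of size $n$ over a set $C$ is a function $p:[n]^2\to C$, where $n=\{0,\dots,n-1\}$. A set \emph{realizes} $p$ for a coloring $g$ if it has elements $x_0<\dots<x_{n-1}$ with $g(x_a,x_b)=p(a,b)$ for all $a<b<n$. Given $k\geq2$ and a set $\Fcal$ of patterns over $k$, $\rt^2_k(\Fcal)$ is the statement ``Every coloring $f:[\omega]^2\to k$ has an infinite set realizing no pattern of $\Fcal$''. It is \emph{non-trivial} if $\Fcal\neq\emptyset$.
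\end{definition}

If $\Fcal$ contains a constant pattern, then $\rt^2_k(\Fcal)$ is false. Otherwise it follows from $\rt^2_k$, hence from $\rt^2_2$. The Erd\H{o}s--Moser theorem ($\emo$) is the case where $k=2$ and $\Fcal$ consists of the two non-transitive patterns of size $3$. We use two further statements. $\sts(2)$ says that every stable coloring $[\omega]^2\to\omega$ omits a color on some infinite set. $\sads$ says that every linear order of type $\omega+\omega^*$ has an infinite ascending or descending sequence.

\begin{theorem}\label{thm:main}
Let $\Dcal$ be a countable collection of degree-theoretic principles, each of which holds in every $\omega$-model of $\rt^2_2+\wkl$.
\begin{itemize}
\item[1.] Some $\omega$-model of $\Dcal$ contains a stable coloring $g:[\omega]^2\to\omega$ for which every infinite set in the model realizes every pattern over $\omega$.
\item[2.] Some $\omega$-model of $\Dcal$ does not satisfy $\sads$.
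\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $\Psf$ be a consequence of $\rt^2_2+\wkl$ which implies $\sads$, or $\sts(2)$, or the restriction of a non-trivial $\rt^2_k(\Fcal)$ to stable colorings. Then $\Psf$ is not equivalent to any countable collection of degree-theoretic principles. In particular it is not equivalent to any problem admitting universal instances.
\end{corollary}
\begin{proof}
A collection $\Dcal$ equivalent to $\Psf$ would satisfy the hypothesis of Theorem~\ref{thm:main}. In the first model, $g$ refutes $\sts(2)$ and $\min(g,k-1)$ refutes the stable version of $\rt^2_k(\Fcal)$. The second model refutes $\sads$. So $\Psf$ fails in some model of $\Dcal$.
\end{proof}

The corollary applies to every true non-trivial Ramsey-like theorem for pairs. It applies to $\rt^2_2$, $\emo$, $\s{CAC}$, $\s{ADS}$, $\s{TS}(2)$, $\s{FS}(2)$ and their stable versions, with or without $\wkl$; see~\cite{hs,bounding} for these statements and the implications between them.

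Patey~\cite{bounding} showed that every $P$ of PA degree over $\emptyset'$ computes the jump of some $G\gg_\emo\emptyset$. This is the same bound as for a solution to one computable instance of $\rt^2_2$~\cite{cjs}. Nevertheless, $\rt^2_2$ does not produce $\emo$-bounding sets relative to every oracle.

\begin{corollary}
$\rt^2_2+\wkl$ does not imply $\forall X\exists Y(Y\gg_\emo X)$.
\end{corollary}
\begin{proof}
This principle is degree-theoretic and implies $\emo$. Apply Corollary~\ref{cor:gap}.
\end{proof}

\subsection{Hard colorings}

We prove the two parts of Theorem~\ref{thm:main} together. Until the end of Section~\ref{sec:copies}, fix one of the following settings.
\begin{itemize}
\item In the \emph{general setting}, $C=\omega$ and every pattern of size at least $2$ is \emph{admissible}.
\item In the \emph{linear setting}, $C=2$ and only the patterns of size $2$ are admissible.
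\end{itemize}
Given colorings $g_i:[\omega]^2\to C$ and a non-empty finite set $J$ of indices, $g_J:[\omega]^2\to C^J$ denotes the product of the $g_i$ for $i\in J$.

A \emph{chain} of length $\ell$ is a sequence $\vec E=(E_0<\dots<E_{\ell-1})$ of non-empty finite sets. We read each $W_e^X$ as a set of chains, and we always include the empty chain in it.

\begin{definition}[Hardness]
Let $g$ be a stable coloring, $p$ a pattern of size $n$, and $\vec E$ a chain of length $\ell<n$.
\begin{itemize}
\item[1.] $\vec E$ is \emph{$(g,p)$-good} if $g(x,y)=p(a,b)$ for all $a<b<\ell$, $x\in E_a$ and $y\in E_b$, and $g_\infty(x)=p(a,\ell)$ for all $a<\ell$ and $x\in E_a$.
\item[2.] $\vec E$ is \emph{terminal} in a set $W$ of chains if $\vec E\in W$ and either $\ell=n-1$, or there is an $m$ such that $\vec E\cat E\notin W$ for every $E>m$.
\end{itemize}
The coloring $g$ is \emph{$X$-hard} if it is stable and, for every admissible pattern $p$ over its set of colors and every $e$, the set $W_e^X$ has a $(g,p)$-good terminal chain. A family $(g_i:i\in I)$ is \emph{$X$-hard} if every product $g_J$ with $J\subseteq I$ is $X$-hard.
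\end{definition}

Hardness is an arithmetical property of $(X,g)$, and it is inherited when $X$ is replaced by a set it computes. It descends from the essential requirements of Lerman, Solomon and Towsner~\cite{lst} and the $2$-dimensional hyperimmunity of Liu and Patey~\cite{liupatey}. Chains whose limit colors are switched along a pattern also occur in~\cite{mimouni}.

\begin{lemma}\label{lem:realize}
If $g$ is $X$-hard, then every infinite $X$-computable set $S$ realizes every admissible pattern for $g$.
\end{lemma}
\begin{proof}
Let $p$ have size $n$, and let $W$ consist of the chains of singletons included in $S$. A good terminal chain in $W$ must have length $n-1$. Its elements, together with a large enough element of $S$, realize $p$.
\end{proof}

\begin{lemma}\label{lem:exists}
For every $Z$ there is a $(Z\oplus g)$-hard coloring $g:[\omega]^2\to C$. In the linear setting, we may assume that there is a linear order $\prec$ of type $\omega+\omega^*$ such that $g(x,y)=1$ iff $x\prec y$.
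\end{lemma}
\begin{proof}
A condition is a triple $(t,h,\kappa)$ with $h:[t]^2\to C$ and $\kappa:t\to C$. In the linear setting we require that it describe a linear order on $t\cup\{\infty\}$, where $\kappa(x)=1$ means $x\prec\infty$. An extension $(t',h',\kappa')$ satisfies $t'\geq t$, $h'\supseteq h$, $\kappa'\supseteq\kappa$, and $h'(x,y)=\kappa(x)$ for $x<t\leq y<t'$. A sufficiently generic sequence defines a stable coloring $g$ whose limit is the union of the $\kappa$'s. In the linear setting both limit colors occur infinitely often, so the order type is $\omega+\omega^*$.

Fix $e$, an admissible $p$ of size $n$, and a condition $c_0=(t_0,h_0,\kappa_0)$. We construct extensions $c_\ell=(t_\ell,h_\ell,\kappa_\ell)$ of $c_0$. Each comes with a chain $\vec E$ of $\ell$ subsets of $[t_0,t_\ell)$ which is enumerated into $W_e^{Z\oplus g}$ using only $Z$ and $h_\ell$, and which $c_\ell$ forces to be good. For $\ell=0$ take the empty chain.

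If $\ell=n-1$, or if no extension of $c_\ell$ enumerates a chain $\vec E\cat E$ with $E>t_\ell$, then $c_\ell$ forces $\vec E$ to be terminal and we stop. Otherwise take such an extension $(t,h,\kappa)$ with $E\subseteq t$, and put $E_\ell=E$. Then $h(x,y)=p(a,\ell)$ for $a<\ell$, $x\in E_a$ and $y\in E_\ell$. Now change $\kappa$ on $[t_0,t)$ so that it equals $p(a,\ell+1)$ on $E_a$ for each $a\leq\ell$. In the linear setting $\ell=0$, and we do this by moving $\infty$ to one end of the convex set $[t_0,t)\cup\{\infty\}$. The result still extends $c_0$ and has the same $h$, so it can serve as $c_{\ell+1}$.
\end{proof}

Theorem~\ref{thm:main} is deduced from two theorems, proved in Sections~\ref{sec:pres} and~\ref{sec:copies} respectively.

\begin{theorem}\label{thm:pres}
Let $(g_i:i\in\omega)$ be $X$-hard. There is a countable $\omega$-model $\Mcal$ of $\rt^2_2+\wkl$ containing $X$ such that for every $Y\in\Mcal$, some $g_i$ is $(X\oplus Y)$-hard.
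\end{theorem}

For the second theorem, let $V$ be the ground model of set theory. Let $\Pb$ be the forcing whose conditions are the finite sequences of subsets of $\omega$, ordered by extension. It adds an enumeration of the subsets of $\omega$ lying in $V$, hence a set which computes all of them.

\begin{theorem}\label{thm:copies}
Suppose that $q\in\Pb$ forces that $\dot X$ computes every subset of $\omega$ in $V$ and that $\dot g:[\omega]^2\to C$ is $\dot X$-hard. Let $\Qb$ be the finite support product of $\omega$ copies of $\{r\in\Pb:r\leq q\}$, and let $\dot X_i,\dot g_i$ be the copies of these names on coordinate $i$. Then $\Qb$ forces that $(\dot g_i:i\in\omega)$ is $\bigoplus_i\dot X_i$-hard.
\end{theorem}

We use Mostowski's theorem that $\Sigma^1_1$ and $\Pi^1_1$ statements are absolute between a model of set theory and its generic extensions~\cite{jech}. Borel relations are interpreted there through their codes. Collapsing combined with absoluteness has been used in degree theory by Slaman and Woodin~\cite{sw}.

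\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_0,R_1,\dots$ be the relations defining the members of $\Dcal$. The condition of Definition~\ref{def:dt} is $\Pi^1_1$. So is the assertion that $\forall X\exists Y R_n(X,Y)$ holds in every countable $\omega$-model of $\rt^2_2+\wkl$. Both therefore persist in generic extensions.

\begin{claim}
For each $n$, the following is forced by $\Pb$. If $X$ computes every subset of $\omega$ in $V$ and $g:[\omega]^2\to C$ is $X$-hard, then there is a $Y$ such that $R_n(X,Y)$ holds and $g$ is $(X\oplus Y)$-hard.
\end{claim}

Suppose that some $q$ forces $(\dot X,\dot g)$ to be a counterexample. Pass to an extension by the forcing $\Qb$ of Theorem~\ref{thm:copies}, obtaining pairs $(X_i,g_i)$, and put $X^*=\bigoplus_iX_i$. The statement
\begin{equation}\label{eq:kill}
\text{$g_i$ is not $(X_i\oplus Y)$-hard for any $Y$ such that $R_n(X_i,Y)$}
\end{equation}
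holds in the extension by the $i$th coordinate. It is $\Pi^1_1$, so it holds in the whole extension.

By Theorem~\ref{thm:copies} the family $(g_i)$ is $X^*$-hard. Let $\Mcal$ be the model given by Theorem~\ref{thm:pres} for $X^*$. It contains a set $Y$ with $R_n(X^*,Y)$, and some $g_i$ is $(X^*\oplus Y)$-hard. As $X_i\leq_TX^*$, we have $R_n(X_i,Y)$, and $g_i$ is $(X_i\oplus Y)$-hard. This contradicts~\eqref{eq:kill} and proves the claim.

Now work in an extension by $\Pb$. Let $Z$ compute every subset of $\omega$ in $V$, let $g$ be given by Lemma~\ref{lem:exists}, and put $Z_0=Z\oplus g$. Fix a function $s\mapsto n(s)$ taking every value infinitely often. The claim gives sets $Y_s$ and $Z_{s+1}=Z_s\oplus Y_s$ such that $R_{n(s)}(Z_s,Y_s)$ holds and $g$ is $Z_{s+1}$-hard.

Let $\mathcal N$ be the Turing ideal generated by the $Z_s$. Given $X\in\mathcal N$ and $n$, choose $s$ with $X\leq_TZ_s$ and $n(s)=n$. Then $R_n(X,Y_s)$ holds, so $\mathcal N$ satisfies $\Dcal$. By Lemma~\ref{lem:realize}, every infinite set in $\mathcal N$ realizes every admissible pattern for $g$. In the general setting this is part~1. In the linear setting, $\mathcal N$ contains no infinite $g$-homogeneous set. An infinite monotone sequence for $\prec$ would compute one, so we have part~2.

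The existence of a countable $\omega$-model as in either part is a $\Sigma^1_1$ statement about the codes of the $R_n$. It is therefore true in $V$.
\end{proof}

Our method needs $\wkl$ to preserve hardness, so it does not apply to the Ramsey-type weak K\"onig's lemma $\s{RWKL}$. Patey~\cite{questions} asked whether some strengthening of $\s{RWKL}$ below $\rt^2_2$ has a universal instance, and proposed $\emo$ as a candidate. For the relativized notion, Corollary~\ref{cor:gap} excludes every statement between the stable version of $\emo$ and $\rt^2_2$. We leave open the rest of this question, as well as the case of longer tuples.

\begin{question}
Does some degree-theoretic consequence of $\rt^2_2$ imply $\s{RWKL}$? For $n\geq3$, is the thin set theorem or the rainbow Ramsey theorem for $n$-tuples equivalent to a degree-theoretic principle?
\end{question}

\section{Solutions preserving hardness}\label{sec:pres}

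We follow the decomposition of $\rt^2_2$ into cohesiveness and a pigeonhole principle due to Cholak, Jockusch and Slaman~\cite{cjs}. Weak K\"onig's lemma and cohesiveness preserve the hardness of a whole family, and the pigeonhole principle preserves half of it. For hyperimmunity, results of this type were obtained by Patey~\cite{weakness}.

Recall that an infinite set $G$ is \emph{cohesive} for a sequence of sets if, for each of them, almost all of $G$ lies in that set or almost all of $G$ lies in its complement. In the next three lemmas, $(g_i:i\in I)$ is an $X$-hard family and $I\subseteq\omega$.

\begin{lemma}\label{lem:wkl}
Every non-empty $\Pi^{0,X}_1$ class in $2^\omega$ has a member $G$ such that the family is $(X\oplus G)$-hard.
\end{lemma}

\begin{lemma}\label{lem:coh}
Every uniformly $X$-computable sequence of sets has a cohesive set $G$ such that the family is $(X\oplus G)$-hard.
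\end{lemma}

\begin{lemma}\label{lem:pigeon}
Let $I=I_0\sqcup I_1$, and let $\omega=A_0\sqcup A_1$ be an arbitrary partition. There are a $c<2$ and an infinite $G\subseteq A_c$ such that $(g_i:i\in I_c)$ is $(X\oplus G)$-hard.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
We build sets $X=X_0\leq_TX_1\leq_T\cdots$ and infinite sets $\omega=I^0\supseteq I^1\supseteq\cdots$ such that $(g_i:i\in I^s)$ is $X_s$-hard. By the usual bookkeeping, it is enough to solve one $X_s$-computable instance at step $s$. Lemma~\ref{lem:wkl} handles an instance of $\wkl$.

Given $f:[\omega]^2\to2$, Lemma~\ref{lem:coh} yields a set $G=\{x_0<x_1<\cdots\}$ cohesive for the sets $\{y>x:f(x,y)=1\}$, $x\in\omega$. Put $A_c=\{n:\lim_mf(x_n,x_m)=c\}$. Split $I^s$ into two infinite sets and apply Lemma~\ref{lem:pigeon} relative to $X_s\oplus G$. We obtain an infinite $H\subseteq A_c$ and an infinite $I^{s+1}\subseteq I^s$ whose family is hard relative to $X_{s+1}=X_s\oplus G\oplus H$. This set computes an infinite $f$-homogeneous set, by thinning out $\{x_n:n\in H\}$.

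The ideal generated by the $X_s$ is the desired model.
\end{proof}

\begin{remark}
The partition in Lemma~\ref{lem:pigeon} is arbitrary, so the same construction can treat every partition which is arithmetical in some $X_s$. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:gap} remain true if we add to $\rt^2_2+\wkl$, for all $n$, the statement that every $\Delta^0_n$ set or its complement has an infinite subset.
\end{remark}

We now prove the three lemmas. A \emph{requirement} is a triple $(J,p,e)$, where $J\subseteq I$ is finite and non-empty and $p$ is an admissible pattern over $C^J$. A set $G$ \emph{meets} it if $W_e^{X\oplus G}$ has a $(g_J,p)$-good terminal chain. There are countably many requirements.

\begin{proof}[Proof of Lemma~\ref{lem:wkl}]
It suffices to shrink a non-empty $\Pi^{0,X}_1$ class $\Ccal$ to one whose members all meet a given requirement $(J,p,e)$. Write $\vec E\sqsubseteq\vec B$ if the two chains have the same length and $E_a\subseteq B_a$ for every $a$. By compactness, the set
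\[
W=\{\vec B:(\forall G\in\Ccal)(\exists\vec E\sqsubseteq\vec B)\ \vec E\in W_e^{X\oplus G}\}
\]
is $X$-c.e. It therefore has a $(g_J,p)$-good terminal chain $\vec B$, and every $\vec E\sqsubseteq\vec B$ is good too.

If the length of $\vec B$ is one less than the size of $p$, then all members of $\Ccal$ meet the requirement. Otherwise let $m$ witness that $\vec B$ is terminal, with $m$ above all the sets in $\vec B$. Let $\Ccal'$ be the $\Pi^{0,X}_1$ class of all $G\in\Ccal$ such that $W_e^{X\oplus G}$ contains no chain $\vec E\cat E$ with $\vec E\sqsubseteq\vec B$ and $E>m$. If $\Ccal'$ were empty, finitely many sets $E$ would witness this, and their union $B$ would satisfy $B>m$ and $\vec B\cat B\in W$. So $\Ccal'$ is non-empty. Each of its members enumerates some $\vec E\sqsubseteq\vec B$, and this chain is good and terminal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coh}]
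Use Mathias conditions with $X$-computable reservoirs. A sufficiently generic set is infinite and cohesive for the given sequence. Fix a condition $(F,Y)$ and a requirement $(J,p,e)$. Let $W$ be the union of the sets $W_e^{X\oplus(F\cup F')}$ over all finite $F'\subseteq Y$. It is $X$-c.e., so it has a good terminal chain $\vec E$, contributed by some $F'$. Extend the condition by adding $F'$ to $F$. Every $G$ satisfying the extension has $\vec E\in W_e^{X\oplus G}\subseteq W$, so $\vec E$ is terminal in $W_e^{X\oplus G}$.
\end{proof}

The proof of Lemma~\ref{lem:pigeon} needs the following case of the Ramsey theorem for finite ordered structures.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{nr}, Abramson and Harrington~\cite{ah}]\label{thm:nr}
Let $K$ be a finite set, $u\in K$, and $Q$ a pattern over $K$. There is a pattern $P$ over $K$, of some size $L$, with the following property. For every $\beta:[L]^2\to2$, some subset of $L$ realizes $Q$ for $P$ and has $\beta$ constant on its pairs of $P$-color $u$.
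\end{theorem}

\begin{lemma}\label{lem:master}
Let $p_0,p_1$ be admissible patterns over sets $C_0,C_1$. There are admissible patterns $P_0,P_1$ over $C_0,C_1$, of a common size $L$, with the following property. For every $\beta:[L]^2\to2$ there are a $c<2$ and a subset of $L$ which is $\beta$-homogeneous of color $c$ and realizes $p_c$ for $P_c$.
\end{lemma}
\begin{proof}
In the linear setting, take $L=2$ and $P_c=p_c$. In the general setting, let $K_c$ be the range of $p_c$ and let $K=K_0\times K_1$. Choose a pattern $Q$ over $K$ realizing every pattern over $K$ whose size is that of $p_0$ or that of $p_1$. Apply Theorem~\ref{thm:nr} once for each element of $K$. We obtain $P=(P_0,P_1)$ such that every $\beta$ admits a copy of $Q$ on which $\beta=\varphi\circ P$ for some $\varphi:K\to2$.

Suppose that some $u\in K_0$ satisfies $\varphi(u,v)=1$ for all $v\in K_1$. Then take $c=1$ and, inside the copy of $Q$, a copy of the pattern $(u,p_1)$ with constant first coordinate. Otherwise there is an $h:K_0\to K_1$ with $\varphi(u,h(u))=0$ for all $u$. Then take $c=0$ and a copy of $(p_0,h\circ p_0)$.
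\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pigeon}]
We use the two-sided Mathias forcing of~\cite{seetapun,cjs,dj}. A condition is a triple $(F_0,F_1,Y)$, where each $(F_c,Y)$ is a Mathias condition, $F_c\subseteq A_c$, and the whole family is $(X\oplus Y)$-hard. We may assume that every reservoir meets both $A_0$ and $A_1$ infinitely often, since otherwise a tail of it satisfies the lemma. A sufficiently generic sequence then yields infinite sets $G_0\subseteq A_0$ and $G_1\subseteq A_1$.

Fix a condition $(F_0,F_1,Y)$ and requirements $(J_c,p_c,e_c)$ with $J_c\subseteq I_c$, for $c<2$. We find an extension forcing, for some $c$, that $G_c$ meets $(J_c,p_c,e_c)$. This suffices: if all pairs of requirements are treated, then one of the $G_c$ meets all the requirements on its side.

Let $n_c$ be the size of $p_c$. For finite $F\subseteq Y$, write $W_c(F)=W_{e_c}^{X\oplus(F_c\cup F)}$. Take $P_0,P_1$ and $L$ from Lemma~\ref{lem:master}. As $J_0$ and $J_1$ are disjoint, $P=(P_0,P_1)$ is an admissible pattern over $C^J$, where $J=J_0\cup J_1$.

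\smallskip
\emph{States and runs}. A \emph{state} of length $b<L$ is a triple $(\vec D,\vec B,\tau)$. Here $\vec D$ and $\vec B$ are chains of length $b$, the sets in $\vec D$ are included in $Y$, and $\tau$ is a function from their union to $2$. We think of $\tau$ as a guess at the partition. A \emph{candidate} for this state is a triple $(c,F,\vec E)$ such that
\begin{itemize}
\item[(a)] $c<2$, $F\subseteq\tau^{-1}(c)$, and $\vec E\in W_c(F)$ has length $\ell<n_c$;
\item[(b)] there are $a_0<\dots<a_{\ell-1}<a_\ell=b$ with $E_r\subseteq B_{a_r}$ for all $r<\ell$, and $P_c(a_r,a_{r'})=p_c(r,r')$ for all $r<r'\leq\ell$.
\end{itemize}
The candidate is \emph{complete} if $\ell=n_c-1$. A state has finitely many candidates, and they include $(c,\emptyset,\emptyset)$ for both values of $c$.

A \emph{run} of length $j<L$ consists of chains $\vec D,\vec B$ of length $j$, with the sets in $\vec D$ included in $Y$, and of functions $\tau_b$ for $b<j$. We require that for each $b<j$, the triple $(\vec D\uh b,\vec B\uh b,\tau_b)$ be a state, called the \emph{state at $b$}, and that the following hold.
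\begin{itemize}
\item[(R1)] The state at $b$ has no complete candidate.
\item[(R2)] Every partition of $D_b$ into $2^L$ possibly empty parts has a part $D$ such that, for every candidate $(c,F,\vec E)$ for the state at $b$, there are $F'\subseteq D$ and $E\subseteq B_b$ with $\vec E\cat E\in W_c(F\cup F')$.
\end{itemize}

Let $W$ be the set of all chains $\vec B$ occurring in runs. It is $(X\oplus Y)$-c.e.\ and contains the empty chain. Since $g_J$ is $(X\oplus Y)$-hard, there is a run, of some length $j$, whose chain $\vec B$ is $(g_J,P)$-good and terminal in $W$. Fix this run.

Define $\tau_j$ on the union of $\vec D$ by $\tau_j(x)=c$ iff $x\in A_c$, and call $(\vec D,\vec B,\tau_j)$ the state at $j$. By (a), (b) and the goodness of $\vec B$, every candidate $(c,F,\vec E)$ for the state at $j$ satisfies
\begin{equation}\label{eq:true}
F\subseteq A_c\quad\text{and}\quad\vec E\text{ is }(g_{J_c},p_c)\text{-good}.
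\end{equation}
If one of these candidates is complete, add its set $F$ to $F_c$ and remove an initial segment of $Y$. This extension forces $G_c$ to meet its requirement. We may therefore assume that (R1) also holds at $j$.

\begin{claim}
$j<L-1$.
\end{claim}

Suppose that $j=L-1$. For $a<j$, partition $D_a$ according to the sequence $(\tau_b(x):a<b\leq j)$. There are at most $2^L$ parts, so (R2) selects one of them, say $D^*_a$. For $a<b\leq j$, let $\beta(a,b)$ be the constant value of $\tau_b$ on $D_a^*$, chosen arbitrarily if $D^*_a$ is empty. Lemma~\ref{lem:master} gives a $c$ and indices $a_0<\dots<a_{n_c-1}\leq j$ which are $\beta$-homogeneous of color $c$ and realize $p_c$ for $P_c$.

We construct, by induction on $\ell<n_c$, a set $F\subseteq\bigcup_{r<\ell}D^*_{a_r}$ and a chain $\vec E\in W_c(F)$ of length $\ell$ with $E_r\subseteq B_{a_r}$ for $r<\ell$. For $\ell=0$, both are empty. Given such $F$ and $\vec E$, homogeneity shows that $\tau_{a_\ell}$ equals $c$ on $F$. Hence $(c,F,\vec E)$ is a candidate for the state at $a_\ell$. If $\ell<n_c-1$, then $a_\ell<j$, and the choice of $D^*_{a_\ell}$ provides $F'$ and $E$ such that $F\cup F'$ and $\vec E\cat E$ continue the induction. At $\ell=n_c-1$ we reach a complete candidate, contrary to (R1). This proves the claim.

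\smallskip
Since $\vec B$ is terminal and $j<L-1$, there is an $m$ such that $\vec B\cat B\notin W$ for every $B>m$. Take $m$ above all the sets in $\vec D$ and $\vec B$. Say that $Z\subseteq Y\setminus[0,m]$ \emph{blocks} a candidate $(c,F,\vec E)$ if there are no finite $F'\subseteq Z$ and $E>m$ with $\vec E\cat E\in W_c(F\cup F')$. Let $\Ccal$ be the class of partitions of $Y\setminus[0,m]$ into $2^L$ parts, each of which blocks some candidate for the state at $j$. As there are finitely many candidates, $\Ccal$ is a $\Pi^{0,X\oplus Y}_1$ class.

Suppose that $\Ccal$ is empty. By compactness there is a non-empty finite $D_j\subseteq Y\setminus[0,m]$ such that every partition of $D_j$ into $2^L$ parts has a part blocking no candidate. Finitely many sets $E>m$ witness this; let $B_j$ be their union. Then $\tau_j$, $D_j$ and $B_j$ extend our run to a run of length $j+1$, contrary to the choice of $m$.

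So $\Ccal$ is non-empty. By Lemma~\ref{lem:wkl}, it has a member whose join with $X\oplus Y$ keeps the whole family hard. Let $Z$ be an infinite part of this partition, and let $(c,F,\vec E)$ be a candidate blocked by $Z$. Add $F$ to $F_c$ and take $Z$ as the new reservoir. By~\eqref{eq:true}, this is a condition and $\vec E$ is good. The condition forces that $\vec E\in W_{e_c}^{X\oplus G_c}$ and that this set contains no $\vec E\cat E$ with $E>m$. Hence it forces $G_c$ to meet its requirement.
\end{proof}

\section{Independent copies of a hard coloring}\label{sec:copies}

Hardness of a product requires all the factors to follow their patterns along the same chain. To synchronize them, we turn the hardness of one factor into a winning strategy in a game played in $V$. Several such strategies can then be run side by side.

Let $q$, $\dot X$ and $\dot g$ be as in Theorem~\ref{thm:copies}. We write $\sigma\subset X$ if the binary string $\sigma$ is an initial segment of $X$.

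\begin{definition}
Let $q'\leq q$, and let $p$ be an admissible pattern over $C$ of size $n$. The positions of the game $\mathcal G(q',p)$ are pairs $(\sigma,\vec E)$ of a binary string and a chain. Both are empty at the start. A round from position $(\sigma,\vec E)$ goes as follows.
\begin{itemize}
\item[1.] The \emph{builder} plays a number $m$ and a condition $r\leq q'$ forcing that $\sigma\subset\dot X$ and that $\vec E$ is $(\dot g,p)$-good. She loses if she cannot do so. If she can and $\vec E$ has length $n-1$, she wins.
\item[2.] Otherwise the \emph{opponent} plays a string $\sigma'$ extending $\sigma$ such that some extension of $r$ forces $\sigma'\subset\dot X$. He also plays a set $E>m$ such that $\vec E\cat E$ is a chain. The next position is $(\sigma',\vec E\cat E)$.
\end{itemize}
\end{definition}

The builder's next condition need not be compatible with $r$. It must respect only the finite information $\sigma'$, and this leaves room to change limit colors between rounds.

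\begin{lemma}\label{lem:game}
The builder has a winning strategy in $\mathcal G(q',p)$.
\end{lemma}
\begin{proof}
The game has at most $n$ rounds, so it is determined. Suppose that the opponent has a winning strategy. Let $S$ be the set of positions reached in plays following this strategy. It is coded by a subset of $\omega$ in $V$. Let $\dot W$ name the set
\[
\{\vec E:(\exists\sigma\subset\dot X)\ (\sigma,\vec E)\in S\}.
\]
The condition $q'$ forces that $\dot X$ computes $S$, hence that $\dot W$ is $\dot X$-c.e. This set contains the empty chain, so it is forced to have a good terminal chain.

Thus there are $r\leq q'$, a position $(\sigma,\vec E)\in S$ and a number $m$ such that $r$ forces $\sigma\subset\dot X$ and forces $\vec E$ to be good. Moreover, if $\vec E$ has length less than $n-1$, then $r$ forces that $\vec E\cat E\notin\dot W$ for all $E>m$.

Consider a play following the strategy and reaching $(\sigma,\vec E)$, and let the builder continue with $m$ and $r$. She does not win, so $\vec E$ has length less than $n-1$. The strategy then leads to a position $(\sigma',\vec E\cat E)\in S$ with $E>m$, and some extension of $r$ forces $\sigma'\subset\dot X$. This extension forces $\vec E\cat E\in\dot W$, a contradiction.
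\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Put $\dot X^*=\bigoplus_i\dot X_i$. Fix a non-empty finite $J\subseteq\omega$, an index $e$, and an admissible pattern $p=(p_i:i\in J)$ over $C^J$ of size $n$. Suppose that some $(q_i:i\in\omega)\in\Qb$ forces that $W_e^{\dot X^*}$ has no $(\dot g_J,p)$-good terminal chain.

We play as the opponent in all the games $\mathcal G(q_i,p_i)$, $i\in J$, against winning strategies of the builder. At the start of each round, the positions will be $(\sigma_i,\vec E)$, with the same chain $\vec E$ in every game. We also keep conditions $r_i\leq q_i$ for $i\notin J$, almost all equal to $q$, such that the following holds:
\begin{itemize}
\item[$(*)$] Every condition of $\Qb$ which extends $r_i$ on each coordinate $i\notin J$, and forces $\sigma_i\subset\dot X_i$ for each $i\in J$, forces $\vec E\in W_e^{\dot X^*}$.
\end{itemize}
At the start, take $r_i=q_i$. Then $(*)$ holds because $\vec E$ is empty.

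In each round, the strategies provide $m_i$ and $r_i\leq q_i$ for $i\in J$. The condition $(r_i:i\in\omega)$ forces that $\vec E$ is $(\dot g_i,p_i)$-good for every $i\in J$, that is, $(\dot g_J,p)$-good. By $(*)$ it also forces $\vec E\in W_e^{\dot X^*}$. It must therefore force that $\vec E$ is not terminal.

It follows that $\vec E$ has length less than $n-1$, and that some extension $(r'_i:i\in\omega)$ forces $\vec E\cat E\in W_e^{\dot X^*}$ for a specific $E>\max_{i\in J}m_i$. Extending further, we may assume that it decides the computation involved. This gives strings $\sigma'_i$, for $i$ in a finite superset of $J$, such that $r'_i$ forces $\sigma'_i\subset\dot X$ and the computation uses only these strings. For $i\in J$, we may assume that $\sigma'_i$ extends $\sigma_i$.

Now play $\sigma'_i$ and $E$ in the $i$th game for each $i\in J$, and replace $r_i$ by $r'_i$ for $i\notin J$. These moves are legal and preserve $(*)$. After $n-1$ rounds the chain has length $n-1$, whereas we have just shown that its length is less than $n-1$ in every round. This contradiction completes the proof.
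\end{proof}

\section{Degrees bounding cohesiveness for \texorpdfstring{$\Delta^0_2$}{Delta-2} sets}

We close with a statement above $\rt^2_2$ which has no universal instance and is nevertheless equivalent to a degree-theoretic principle.

\begin{definition}
$\coh[\emptyset']$ is the statement ``For every $X$, every uniformly $X'$-computable sequence of sets has a cohesive set''. Its computable instances are the uniformly $\emptyset'$-computable sequences.
\end{definition}

The equivalence comes from an argument of Patey~\cite[Theorem~2.4]{bounding}. Given $X$, take $G$ cohesive for the $X$-computable sets $U_{e,x}=\{s:\Phi_{e,s}^{X'_s}(x)=1\}$. The sets $\{x:G\subseteq^*U_{e,x}\}$, $e\in\omega$, are uniformly $(X\oplus G)'$-computable and include all the $X'$-computable sets. Two applications of $\coh[\emptyset']$ thus produce a set which is cohesive for all $X'$-computable sets. So $\coh[\emptyset']$ is equivalent to the degree-theoretic principle asserting that such a set exists for every $X$. Patey asked whether one application is enough.

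\begin{theorem}\label{thm:coh}
For every uniformly $\emptyset'$-computable sequence $\vec R$, there are a $\Delta^0_2$ partition $\omega=A_0\sqcup A_1$ and a set $G$ cohesive for $\vec R$ such that every infinite $G$-computable set meets both $A_0$ and $A_1$.
\end{theorem}

\begin{corollary}
$\coh[\emptyset']$ has no universal instance.
\end{corollary}
\begin{proof}
Given a computable instance $\vec R$, the solution $G$ of Theorem~\ref{thm:coh} computes no cohesive set for the constant sequence $A_0,A_0,\dots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
For a binary string $\sigma$, let $R_\sigma$ be the set of all $x$ such that $x\in R_j\leftrightarrow\sigma(j)=1$ for every $j<|\sigma|$. Fix an $\omega$-model $\{Y_0,Y_1,\dots\}$ of $\wkl$ such that $\bigoplus_kY_k$ is low~\cite[Section~VIII.2]{simpson}.

A \emph{task} is a pair $(F,e)$ with $F$ finite. A \emph{witness above $n$} for it is a non-empty finite set $F'$ with $F'>F$ and $F'>n$, together with an \emph{output} $x>n$ such that $\Phi_e^{F\cup F'}(x)=1$. Let $S$ be a finite set of tasks. A set is \emph{$n$-rich for $S$} if it has an element above $n$ and includes a witness above $n$ for each task in $S$.

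The pair $(S,Y_k)$ is \emph{robust at $n$} if every partition of $Y_k$ into $2^n$ parts has a part which is $n$-rich for $S$. By compactness this is a $\Sigma^0_1$ property of $Y_k$, so $\emptyset'$ decides it uniformly. The pair is \emph{robust} if it is robust at every $n$. This is a variant of the largeness of Monin and Patey~\cite{pigeons}.

\smallskip
\emph{The partition}. We define $A_0$ and $A_1$ on successive intervals using $\emptyset'$, starting with $0\in A_0$. Each pair $(S,k)$ is considered at infinitely many steps. It has its own list, of order type $\omega$, of the \emph{demands} $(\rho,i,l)\in2^{<\omega}\times2\times\omega$.

Suppose that the partition is defined on $[0,n]$ and that $(S,k)$ is considered. If $(S,Y_k)$ is not robust at $n$, put $n+1$ into $A_0$. Otherwise search for a $\sigma\in2^n$ such that $Y_k\cap R_\sigma$ is $n$-rich for $S$, and for the corresponding witnesses. Let $n'>n$ bound their outputs. \emph{Serve} the first demand $(\rho,i,l)$ of $(S,k)$ which has not been served and for which $\sigma$ extends $\rho$, by putting $(n,n']$ into $A_i$.

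Let $T(S,Y_k)$ be the tree of all $\rho$ with the following property. For both $i<2$ and arbitrarily large $n$, the set $Y_k\cap R_\rho$ has an element above $n$ and includes, for each task in $S$, a witness above $n$ with output in $A_i$. This tree can only shrink when $S$ grows or $Y_k$ shrinks.

If $(S,Y_k)$ is robust, then $T(S,Y_k)$ is infinite. Indeed, at each length some $\rho$ is extended by the string $\sigma$ chosen at infinitely many steps devoted to $(S,k)$. All the demands $(\rho,i,l)$ are then served, so $\rho\in T(S,Y_k)$.

\smallskip
\emph{The reservoirs}. We build robust pairs $(S_s,Z_s)$, with $Z_s$ in our model, $S_s$ increasing and $Z_s$ decreasing. Start with $(\emptyset,\omega)$, and let $t$ be the $s$th task. If $(S_s\cup\{t\},Z_s)$ is robust, take it as the next pair.

Otherwise, for some $n$, there is a partition of $Z_s$ into $2^n$ parts none of which is $n$-rich for $S_s\cup\{t\}$. By $\wkl$ we may choose this partition in the model. For one of the parts, say $Z_{s+1}$, the pair $(S_s,Z_{s+1})$ is robust. If not, partitions refuting the robustness of the individual parts would combine to refute that of $(S_s,Z_s)$ at a large enough number. The set $Z_{s+1}$ is $n$-rich for $S_s$, so it includes no witness above $n$ for $t$. Put $S_{s+1}=S_s$.

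The trees $T(S_s,Z_s)$ are infinite and decreasing. By compactness they have a common path $\pi$.

\smallskip
\emph{The cohesive set}. Use the Mathias conditions whose reservoir is a tail of some $Z_s\cap R_{\pi\uh s}$. These sets are infinite by the choice of $\pi$, and a sufficiently generic $G$ is cohesive for $\vec R$.

Fix an index $e$, an $i<2$ and a condition with finite part $F$. Increase $s$ until the task $t=(F,e)$ has been treated. If $t\notin S_s$, then for some $n$ the set $Z_s$ includes no witness above $n$ for $t$. Removing $[0,n]$ from the reservoir forces $\Phi_e^G(x)\neq1$ for all $x>n$. If $t\in S_s$, then $\pi\uh s\in T(S_s,Z_s)$ shows that the reservoir includes a witness $F'$ for $t$ with output in $A_i$. Adding $F'$ to $F$ forces $\Phi_e^G(x)=1$ for some $x\in A_i$. Hence every infinite $G$-computable set meets both $A_0$ and $A_1$.
\end{proof}

\end{document}
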